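\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bo}{\mathbf 0}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\frenchspacing

\title[Dependent shapes and disjointness]{Dependent shapes and the
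classification of disjointness for finite-dimensional algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when algebraic $\zd$-actions on zero-dimensional
groups, and more generally on finite-dimensional groups, are mutually
disjoint. Nothing is assumed about entropy rank, expansiveness, mixing
or irreducibility. The proof compares entropies along sums of dilated
shapes, and recovers a prime ideal of positive characteristic, up to a
natural equivalence, from the supports of its linear relations.
\end{abstract}

\maketitle

This paper gives a necessary and sufficient condition for algebraic
$\zd$-actions on zero-dimensional groups to be mutually disjoint.
Einsiedler and Ward~\cite{EW} found two sufficient conditions, one for
irreducible actions of entropy rank one and one for pairs of prime
actions of entropy co-rank one. Both require the actions to have
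different non-expansive directions. Our condition concerns the
associated primes of the dual modules. Roughly, two primes are
\emph{linked} if their varieties agree up to translation by roots of
unity, or if the two prime actions have the same elements of finite
order and have positive entropy in the remaining variables (see
Definition~\ref{linked}). There are two main results.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\it Let $\X_{M_1},\dots,\X_{M_n}$ be algebraic $\zd$-actions, at most
one of which is on an infinite-dimensional group. The following are
equivalent.
\begin{enumerate}
\item The actions are mutually disjoint.
\item The actions are pairwise disjoint.
\item For $i\ne j$, no associated prime of $M_i$ is linked to an
associated prime of $M_j$.
\end{enumerate}
If the actions are ergodic, these are also equivalent to:
\begin{enumerate}
\item[(4)] No two of the actions have a non-trivial common factor after
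restriction to a subgroup of finite index.
\end{enumerate}}
\medskip

For instance, two mixing zero-entropy prime actions on zero-dimensional
groups are disjoint unless they have the same characteristic and a
component of one variety is a translate of a component of the other
(Corollary~\ref{primecase}). This holds in every entropy rank, and it
separates actions with the same Newton polygon (Example~\ref{squares}).
The deduction of both main theorems of~\cite{EW} is given at the end of
the paper.

The invariant that replaces the non-expansive set is the family
$\D(\fp)$ of \emph{dependent shapes}. These are the finite sets of
monomials that are linearly dependent over $\Fbar$ modulo the prime
$\fp$.

\medskip
\noindent{\bf Theorem~\ref{recover}.}
{\it Two prime ideals $\fp,\fq$ of positive characteristic are linked if
and only if $\D(\fp)=\D(\fq)$.}
\medskip

Dependent shapes are non-mixing sets of the kind studied by Kitchens and
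Schmidt~\cite{KS}. So, although such sets are not the mechanism
in~\cite{EW}, they account for all disjointness between zero-dimensional
prime actions. They also give disjointness from systems that are not
algebraic (Theorem~\ref{reduction}).

For connected finite-dimensional groups and actions without virtually
cyclic factors, disjointness was classified by Einsiedler and
Lindenstrauss~\cite{EL}, extending work of Kalinin and Katok~\cite{KK}.
We quote their theorem to handle the solenoidal part of
Theorem~\ref{main}; it is not used when the groups are zero-dimensional.
On zero-dimensional groups, Bhattacharya and Schmidt~\cite{BS} and
Einsiedler~\cite{E} proved that factor maps between mixing zero-entropy
prime actions are affine. Measure rigidity needs extra hypotheses in
this setting~\cite{E}, and isomorphism rigidity can fail for actions
that are not prime~\cite{B}. Our argument uses neither.

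Several of the ideas have precedents. Entropy along a sequence of finite
sets goes back to Kirillov and to Kushnirenko~\cite{Ku}, and Ryzhikov
and Thouvenot~\cite{RT} used it to prove disjointness. Engelgardt and
Ryzhikov~\cite{ER} applied it, along Sierpi\'nski-type sets, to show
that Ledrappier's example~\cite{Le} and its higher-dimensional versions
are disjoint from their inverses. Theorem~\ref{reduction} is a general
form of that argument. In the proof of Theorem~\ref{recover} we use the
principle, due to B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and
Schwarcz~\cite{BGILPS}, that tensoring a matroid with a three-point line
gives access to intersections of flats. We also use Lov\'asz's method of
counting homomorphisms~\cite{Lo}.

We do not settle the case of two infinite-dimensional groups, and we do
not describe the joinings of actions that fail to be disjoint.
Section~\ref{simple} treats one pair of systems by hand, and needs only
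the notation of the first two sections.

\section{Introduction}\label{intro}

A \emph{system} is a measure-preserving $\zd$-action on a standard
probability space. A \emph{joining} of finitely many systems is an
invariant measure on their product with the given marginals, and the
systems are \emph{mutually disjoint} if the product measure is the only
joining. A joining of factors of given systems always lifts to a joining
of the systems themselves.

Let $R_d=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$. A countable $R_d$-module $M$
defines the \emph{algebraic action} $\X_M$ on the dual group $X_M$, in
which $\n\in\zd$ acts by the dual of multiplication by
$\bu^\n=u_1^{n_1}\cdots u_d^{n_d}$ (see~\cite{S}). The measure is Haar
measure unless another is named. Submodules correspond to algebraic
factors. The topological dimension of $X_M$ is $\dim_\QQ(M\otimes\QQ)$,
so $X_M$ is zero-dimensional exactly when $M$ is a torsion group. In
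that case each finite subgroup $A\subset M$ gives a partition $\xi_A$ of
$X_M$ into the $|A|$ cosets of $A^\perp$, and these partitions generate
the Borel $\sigma$-algebra. The actions $\X_{R_d/\fp}$ with $\fp$ prime
are called \emph{prime}.

For a subgroup $\Lambda\subset\zd$ put
$R_\Lambda=\ZZ[\bu^\n\mid\n\in\Lambda]$. This is a unique factorization
domain in which a prime $P$ has height
$\rk\Lambda+1-\dim R_\Lambda/P$, where $\dim$ is Krull dimension. Hence
\begin{equation}\label{principal}
P\text{ is principal}\iff\dim R_\Lambda/P\ge\rk\Lambda ;
\end{equation}
the zero ideal counts as principal.

Write $\Ass M$ for the set of primes $\fp$ such that $R_d/\fp$ embeds in
$M$. It is non-empty if $M\neq0$. We use two facts from commutative
algebra (\cite{Mat}, Sect.~7--9).
\begin{itemize}
\item[(A1)] If $M$ is Noetherian, then $\Ass M$ is finite and $M$ embeds
in $\bigoplus_{\fp\in\Ass M}M^\fp$, where $M^\fp$ is Noetherian and
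$\Ass M^\fp=\{\fp\}$. A power of $\fp$ annihilates $M^\fp$, and elements
outside $\fp$ act injectively on it.
\item[(A2)] The associated primes of $M$ as an $R_\Lambda$-module are
the ideals $\fp\cap R_\Lambda$ with $\fp\in\Ass M$.
\end{itemize}

We also use two dynamical results. For $\Lambda\ne0$, call a prime of
$R_\Lambda$ \emph{positive} if it is principal and contains no
$\bu^\n-1$ with $\n\ne\bo$. A \emph{solenoid} is a connected
finite-dimensional compact abelian group, and an action is
\emph{virtually cyclic} if some subgroup of finite index acts by powers
of a single element of the action.
\begin{itemize}
\item[(D1)] (Lind, Schmidt and Ward~\cite{LSW}; Rudolph and
Schmidt~\cite{RS}.) The restriction of $\X_M$ to $\Lambda\neq0$ has zero
entropy if and only if no associated prime of $M$ over $R_\Lambda$ is
positive. It is Bernoulli, possibly of infinite entropy, if all of them
are positive.
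\item[(D2)] (Einsiedler and Lindenstrauss~\cite{EL}, Cor.~1.4.) Suppose
that finitely many algebraic actions on solenoids, none with a
non-trivial virtually cyclic algebraic factor, are not mutually
disjoint. Then two of them have a non-trivial common algebraic factor
after restriction to a subgroup of finite index.
\end{itemize}

For a prime $\fp\subset R_d$ let $K(\fp)$ be the field of fractions of
$R_d/\fp$, and let $\bar\bu^\n$ be the image of $\bu^\n$ in it. The
\emph{characteristic} of $\fp$ is that of $K(\fp)$. The dimension of
$R_d/\fp$ equals the transcendence degree of $K(\fp)$ in positive
characteristic, and exceeds it by one in characteristic zero. Put
\[
\Gamma(\fp)=\{\n\in\zd\mid\bar\bu^\n\text{ is a root of unity}\}.
\]
The quotient $\zd/\Gamma(\fp)$ is torsion-free, so $\Gamma(\fp)$ is a
direct summand.

\begin{definition}\label{linked}
A prime $\fp$ is of \emph{Bernoulli type} if
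$\dim R_d/\fp+\rk\Gamma(\fp)\ge d$. Two primes $\fp,\fq$ are
\emph{commensurable} if $\fp\cap R_{m\zd}=\fq\cap R_{m\zd}$ for some
$m\ge1$. They are \emph{linked} if they are commensurable, or if both
are of Bernoulli type and $\Gamma(\fp)=\Gamma(\fq)$.
\end{definition}

Commensurable primes have the same characteristic and the same group
$\Gamma$.

If $K$ is a finitely generated field of characteristic $p>0$, its
\emph{constant field} $k=K\cap\Fbar$ is finite, and $K$ is linearly
disjoint from $\Fbar$ over $k$. Moreover $\bigcap_jK^{p^j}=k$, since
this intersection is a perfect finitely generated field.

\begin{definition}
A \emph{shape} is a finite non-empty set $F\subset\zd$. It is
\emph{separated} for $\fp$ if its points are distinct modulo
$\Gamma(\fp)$. If $\fp$ has characteristic $p>0$, then $F$ is
\emph{dependent} for $\fp$ if the family $(\bar\bu^\n)_{\n\in F}$ is
linearly dependent over $\Fbar$, or equivalently over the constant field
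of $K(\fp)$. Write $\D(\fp)$ for the set of dependent shapes. A minimal
dependent shape is a \emph{circuit}.
\end{definition}

\begin{lemma}\label{basic}
Let $\fp$ be prime and $\zd=\Gamma(\fp)\oplus\Lambda$.
\begin{enumerate}
\item $\fp$ is of Bernoulli type if and only if $\fp\cap R_\Lambda$ is
principal.
\item Let $\fp$ have characteristic $p>0$. Then $\D(\fp)$ is closed
under translation and under dilation by $p$. A two-point shape is
dependent if and only if it is not separated. The prime $\fp$ is of
Bernoulli type if and only if no separated shape is dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R_d/\fp$ is integral over $R_\Lambda/(\fp\cap R_\Lambda)$, so
the two have the same dimension, and (1) follows from~\eqref{principal}.

For (2), a linear relation may be multiplied by a monomial or raised to
the $p$th power, and $\bar\bu^\n$ is a constant exactly when
$\n\in\Gamma(\fp)$. It follows that no separated shape is dependent if
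and only if the $\bar\bu^\n$ with $\n\in\Lambda$ are linearly
independent over $\Fbar$. This says that the transcendence degree of
$K(\fp)$ takes its largest possible value, $\rk\Lambda$.
\end{proof}

\section{Entropy along finite lists}\label{entropy}

Let $\alpha$ be a measure-preserving action and $\xi$ a finite
partition. For a finite non-empty list $E$ of elements of $\zd$, with
repetitions allowed, write $|E|$ for its length and
$\xi^E=\bigvee_{\n\in E}\alpha^{-\n}\xi$. The sum $E_1+E_2$ is the list
of all $|E_1||E_2|$ sums, so $\xi^{E_1+E_2}=(\xi^{E_1})^{E_2}$. For a
zero-dimensional algebraic action,
\begin{equation}\label{subgroup}
(\xi_A)^E=\xi_{A_E},\qquad\text{where }A_E=\sum_{\n\in E}\bu^\n A.
\end{equation}

\begin{definition}
A system $\X$ \emph{dominates} a system $\Y$ if, for all finite
partitions $\xi$ of $\X$ and $\eta$ of $\Y$ and every $\epsilon>0$,
there is a list $E$ with
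\[
H(\xi^E)\ge|E|\bigl(H(\xi)-\epsilon\bigr)
\quad\text{and}\quad H(\eta^E)\le\epsilon|E|.
\]
\end{definition}

The function $\xi\mapsto H(\xi^E)/|E|$ is $1$-Lipschitz for the Rokhlin
metric $H(\xi|\xi')+H(\xi'|\xi)$. So it is enough to check the
definition on dense sets of partitions. One may also replace $\eta$ by a
finer partition. Part (1) of the next lemma is a version of the
Pinsker-type theorem in~\cite{RT}.

\begin{lemma}\label{dominate}
\begin{enumerate}
\item If $\X$ dominates $\Y$, then $\X$ and $\Y$ are disjoint.
\item If $\X$ dominates each of $\Y_1,\dots,\Y_s$, then it dominates
every joining of them.
\item If, for some subgroup $\Lambda\neq0$, the restriction of $\X$ to
$\Lambda$ is Bernoulli and that of $\Y$ has zero entropy, then $\X$
dominates $\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In any joining, invariance gives
\[
|E|\bigl(H(\xi)-\epsilon\bigr)\le H(\eta^E)+H(\xi^E|\eta^E)
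\le\epsilon|E|+|E|H(\xi|\eta).
\]
Letting $\epsilon\to0$ shows that $\xi$ and $\eta$ are independent.

(2) By induction we may take $s=2$, and by approximation
$\eta=\eta_1\vee\eta_2$ with $\eta_i$ a partition of $\Y_i$. Choose
$E_1$ for $(\xi,\eta_1,\epsilon)$, and then $E_2$ for
$(\xi^{E_1},\eta_2,\epsilon)$. For $E=E_1+E_2$,
\begin{align*}
H(\xi^E)&\ge|E_2|\bigl(H(\xi^{E_1})-\epsilon\bigr)
\ge|E|\bigl(H(\xi)-2\epsilon\bigr),\\
H(\eta^E)&\le|E_2|H(\eta_1^{E_1})+|E_1|H(\eta_2^{E_2})\le2\epsilon|E|.
\end{align*}

(3) We may assume that $\xi$ depends on finitely many Bernoulli
coordinates. Then its translates under $m\Lambda$ are independent for
some $m\geq1$. The restriction of $\Y$ to $m\Lambda$ has zero entropy,
so a large box in $m\Lambda$ serves as $E$.
\end{proof}

\section{A simple example}\label{simple}

Let
\[
M=R_2/(2,\,1+u_1+u_1^2+u_2^2),\qquad N=R_2/(2,\,1+u_1+u_2),
\]
so that $\X_N$ is Ledrappier's example. The two Newton polygons are
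homothetic triangles. The systems therefore have the same non-expansive
directions, and the criteria of~\cite{EW} do not apply. We show that
they are disjoint, using the shape $F=\{\bo,\be_1,\be_2\}$.

Let $t\geq2$ be a power of $2$. In $N$ we have $u_2^t=1+u_1^t$, so
$|B_{tF}|\le|B|^2$ for every finite subgroup $B\subset N$. In $M$ we
have $u_2^t=1+u_1^{t/2}+u_1^t$, so
\[
a_0+u_1^ta_1+u_2^ta_2=(a_0+a_2)+u_1^{t/2}a_2+u_1^t(a_1+a_2).
\]
Now $M$ is free over $\FF_2[u_1^{\pm1}]$ with basis $1,u_2$. If the
$a_i$ lie in a given finite subgroup $A$ and $t$ is large, the three
terms on the right have disjoint supports. The sum then vanishes only
when every $a_i$ does, and so $|A_{tF}|=|A|^3$.

Repeating this $r$ times gives a list $E=t_1F+\dots+t_rF$ of length
$3^r$ with $|A_E|=|A|^{3^r}$ and $|B_E|\le|B|^{2^r}$.
By~\eqref{subgroup}, any joining satisfies
\[
3^rH(\xi_A)=H(\xi_A^E)\le H(\xi_B^E)+H(\xi_A^E|\xi_B^E)
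\le2^r\log|B|+3^rH(\xi_A|\xi_B).
\]
Divide by $3^r$ and let $r\to\infty$. Then $\xi_A$ and $\xi_B$ are
independent for all $A$ and $B$, so the joining is the product measure.

\section{Reduction step}\label{redstep}

This section reduces disjointness to a comparison of shapes. Let $\ell$
be a prime number. A shape $F$ is \emph{mixing along powers of $\ell$}
for a system $(X,\mu,\alpha)$ if there is a sequence $t_i\to\infty$ of
powers of $\ell$ such that
\[
\mu\Bigl(\bigcap_{\n\in F}\alpha^{-t_i\n}C_\n\Bigr)\longrightarrow
\prod_{\n\in F}\mu(C_\n)
\]
for all measurable sets $C_\n$.

\begin{theorem}\label{reduction}
Let $\X$ be any system, and let $\Y$ be a zero-dimensional algebraic
action $\X_N$ with any invariant probability measure. Suppose that for
each $\fq\in\Ass N$ some $F\in\D(\fq)$ is mixing for $\X$ along powers
of the characteristic of $\fq$. Then $\X$ dominates $\Y$, and so is
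disjoint from it.
\end{theorem}

\begin{proof}
It is enough to consider $\eta=\xi_B$ for a finite subgroup
$B\subset N$, so we may assume that $N$ is Noetherian. By (A1), $X_N$ is
then an algebraic factor of $\prod_\fq X_{N^\fq}$. Since $\zd$ is
amenable, the measure lifts to an invariant measure on this product, and
the lift is a joining of its marginals. By Lemma~\ref{dominate}(2) we
may therefore assume that $\Ass N=\{\fq\}$ and $\fq^eN=0$. Let $p$ be
the characteristic of $\fq$, let $F$ be the given shape, and put
$s=|F|\geq2$.

We first bound $|B_E|$ for $E=t_1F+\dots+t_rF$, uniformly in the powers
$t_1,\dots,t_r$ of $p$. The module $N$ embeds in its localization
$N_\fq$, which is a module over the local ring $S=(R_d/\fq^e)_\fq$. The
maximal ideal $\mathfrak n$ of $S$ satisfies $\mathfrak n^e=0$, and the
residue field is $K(\fq)$. Let $k$ be the constant field of $K(\fq)$,
and lift a generator of $k^\times$ to $\zeta\in S$. Since $p^e=0$ and
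$(\zeta^{|k|-1}-1)^e=0$, the subring $\mathcal O\subset S$ generated by
$\zeta$ is finite. It maps onto $k$.

Each $t_jF$ is dependent by Lemma~\ref{basic}. So one of the monomials
$\bu^{t_j\n}$, $\n\in F$, differs from an $\mathcal O$-linear
combination of the other $s-1$ by an element $z_j\in\mathfrak n$. A
product of $e$ of the $z_j$ vanishes. Multiplying out, we see that all
the monomials $\bu^\n$ with $\n\in E$ lie in an $\mathcal O$-submodule
of $S$ with at most
\[
g_r=\sum_{i<e}\binom ri(s-1)^{r-i}
\]
generators. Writing $\mathcal OB$ for the finite $\mathcal O$-submodule
of $N_\fq$ generated by $B$, we get
\[
H(\eta^E)\le\log|B_E|\le g_r\log|\mathcal OB|.
\]
Given $\epsilon>0$, fix $r$ so large that the right-hand side is at most
$\epsilon s^r=\epsilon|E|$.

Now let $\xi$ be a finite partition of $\X$. Put $E_0=(\bo)$ and
$E_j=E_{j-1}+t_jF$. By the mixing hypothesis, applied to the atoms of
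$\xi^{E_{j-1}}$, the powers $t_j$ can be chosen in turn so that
\[
H(\xi^{E_j})\ge sH(\xi^{E_{j-1}})-\epsilon/r .
\]
Then $E=E_r$ satisfies $H(\xi^E)\ge s^r(H(\xi)-\epsilon)$.
\end{proof}

\begin{corollary}
A zero-dimensional algebraic action of zero topological entropy, with
any invariant probability measure, is disjoint from every system that is
mixing of all orders.
\end{corollary}

\begin{proof}
By (D1), an associated prime of characteristic $p$ is not $(p)$. It
therefore contains a polynomial that is non-zero modulo $p$, and the
support of its reduction is a dependent shape.
\end{proof}

To apply Theorem~\ref{reduction} when $\X$ is algebraic, we need to know
which shapes are mixing along powers of $\ell$. The next two lemmas are
of a familiar kind. Much finer results on such equations are due to
Masser~\cite{Mas} and Derksen~\cite{De}.

\begin{lemma}\label{frobenius}
Let $K$ be a finitely generated field of characteristic $p>0$ with
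constant field $k$. If $b_1,\dots,b_s\in K$ are linearly independent
over $k$, then they are linearly independent over
$K^t=\{x^t\mid x\in K\}$ for every large power $t$ of $p$.
\end{lemma}

\begin{proof}
The fields $K^t$ decrease. By induction on $s$, we may assume that
$b_1,\dots,b_{s-1}$ are independent over $K^{t_0}$. If the claim fails,
then for every $t\ge t_0$ we have $b_s=\sum_{i<s}c_ib_i$ with
$c_i\in K^t$. By uniqueness the $c_i$ do not depend on $t$. So they lie
in $\bigcap_tK^t=k$, a contradiction.
\end{proof}

Call a set $T\subset\mathbb N$ \emph{large} if every infinite arithmetic
progression contains an infinite arithmetic progression lying in $T$.
Cofinite sets are large, large sets are infinite, and finite
intersections of large sets are large.

\begin{lemma}\label{nonvanishing}
Let $\ell$ be a prime number and $F$ a shape that is separated for
$\fp$. If $\fp$ has characteristic $\ell$, assume also that
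$F\notin\D(\fp)$. Let $a_\n\in K(\fp)$, $\n\in F$, be not all zero, and
put $\sigma(t)=\sum_{\n\in F}a_\n\bar\bu^{t\n}$. Then
$\{j\mid\sigma(\ell^j)\ne0\}$ is large.
\end{lemma}

\begin{proof}
For each $h\geq1$ the elements $\bar\bu^{h\n}$, $\n\in F$, are distinct.
By the Vandermonde determinant, $\sigma$ does not vanish identically on
any infinite arithmetic progression. There are three cases.

\emph{Characteristic zero.} By the Skolem--Mahler--Lech
theorem~\cite{Lech}, the zeros of $\sigma$ in $\mathbb N$ form the union
of a finite set and finitely many infinite progressions. So there are
only finitely many zeros.

\emph{Characteristic $\ell$.} Let $k$ be the constant field, and write
$a_\n=\sum_ic_{\n,i}b_i$ with $c_{\n,i}\in k$ and the $b_i$ independent
over $k$. If $\sigma(t)=0$ for a large power $t$ of $\ell$, then
Lemma~\ref{frobenius} gives $\sum_\n c_{\n,i}\bar\bu^{t\n}=0$ for every
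$i$. Taking $t$th roots shows that $F\in\D(\fp)$, which was excluded.

\emph{Characteristic $p\ne0,\ell$.} Clearing denominators, assume that
all $a_\n$ lie in $R_d/\fp$. Fix a maximal ideal $\mathfrak m$ of this
ring, and let $Q$ be the order of its residue field. Let
$J=\{j_0+im\mid i\ge0\}$ be a progression. After passing to a
subprogression, $\ell^j$ is constant modulo $Q-1$ for $j\in J$, and the
exact power $p^s$ dividing $\ell^m-1$ has $s\ge2$.

By the first paragraph there is $t_1\equiv\ell^{j_0}\pmod{(Q-1)p^s}$
with $\sigma(t_1)\ne0$. By Krull's intersection theorem,
$\sigma(t_1)\notin\mathfrak m^{p^e}$ for some $e\ge s$. Every unit $v$
of $R_d/\fp$ satisfies
\[
v^{(Q-1)p^e}-1=(v^{Q-1}-1)^{p^e}\in\mathfrak m^{p^e}.
\]
Hence $\sigma(t)\ne0$ whenever $t\equiv t_1\pmod{(Q-1)p^e}$. Modulo
$p^e$, the powers of $\ell^m$ run through all residues congruent to $1$
modulo $p^s$. So $\ell^j\equiv t_1\pmod{p^e}$ for all $j$ in a
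subprogression of $J$. For these $j$ we also have
$\ell^j\equiv t_1\pmod{Q-1}$, and therefore $\sigma(\ell^j)\ne0$.
\end{proof}

\begin{lemma}\label{mixing}
Let $M$ be a countable module. If $F$ and $\ell$ satisfy the hypotheses
of Lemma~\ref{nonvanishing} for every $\fp\in\Ass M$, then $F$ is mixing
for $\X_M$ along powers of $\ell$.
\end{lemma}

\begin{proof}
Let $(a_\n)\in M^F$ be non-zero, let $M'$ be the submodule generated by
its entries, and pick $\fp\in\Ass M'\subset\Ass M$. By Nakayama's lemma
$M'\otimes K(\fp)\ne0$, so there is a non-zero homomorphism
$M'\to K(\fp)$. Applying Lemma~\ref{nonvanishing} to the images of the
$a_\n$ shows that $\sum_\n\bu^{\ell^j\n}a_\n\ne0$ for a large set of
$j$.

Enumerate the non-zero elements of $M^F$, choose $j_i\ge i$ in the
intersection of the first $i$ of these large sets, and put
$t_i=\ell^{j_i}$. For any characters $\chi_\n$ of $X_M$ we then have
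$\int\prod_\n\chi_\n\circ\alpha^{t_i\n}=\prod_\n\int\chi_\n$ for all
large $i$. The lemma follows by H\"older's inequality, since characters
span a dense subspace of $L^{|F|}$.
\end{proof}

\section{Recovering a prime from its shapes}\label{recovery}

The last section shows that a difference in dependent shapes forces
disjointness. We now find out when there is no difference.

\begin{theorem}\label{recover}
Two prime ideals $\fp,\fq$ of positive characteristic are linked if and
only if $\D(\fp)=\D(\fq)$.
\end{theorem}

The main work is in three lemmas, which share the following setting. The
primes $\fp$ and $\fq$ have the same characteristic $p$, they satisfy
$\D(\fp)=\D(\fq)$, and there is a circuit $\{\bc_1,\dots,\bc_s\}$ with
$s\ge3$. Let $k$ be a finite field containing both constant fields, and
form composita $K=K(\fp)k$ and $K'=K(\fq)k$. Both have constant field
$k$. Write $v_\n\in K$ and $w_\n\in K'$ for the images of $\bu^\n$. For
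every finite $F\subset\zd$,
\begin{equation}\label{ranks}
\dim_k\sum_{\n\in F}kv_\n=\dim_k\sum_{\n\in F}kw_\n .
\end{equation}
Tensor products are over $\FF_p$ unless marked otherwise. The first
lemma upgrades~\eqref{ranks} to a statement about systems of linear
equations.

\begin{lemma}\label{tensor}
Let $Z$ be a finite-dimensional $\FF_p$-space and
$I\subset\zd\times Z$ a finite set. Then the $k$-spans of
\[
\{v_\n\otimes z\mid(\n,z)\in I\}\subset K\otimes Z
\quad\text{and}\quad
\{w_\n\otimes z\mid(\n,z)\in I\}\subset K'\otimes Z
\]
have the same dimension.
\end{lemma}

\begin{proof}
Write $\rho(I)$ and $\rho'(I)$ for the two dimensions. Call a finite set
$\Omega$ of vectors in an $\FF_p$-space \emph{balanced} if
$\rho(I)=\rho'(I)$ for all finite $I\subset\zd\times\Omega$.

Let $P$ be the $\FF_p$-space with generators
$\Pi=\{\pi_1,\dots,\pi_s\}$ and the single relation
$\pi_1+\dots+\pi_s=0$. Call $\Omega$ \emph{good} if the set of pure
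tensors $\Omega\otimes\Pi^{\otimes r}$ is balanced for every $r\ge0$.
Goodness is preserved by passing to subsets, by rescaling individual
vectors, and by linear isomorphisms of the span. We show in five steps
that every finite $\FF_p$-space is good.

\emph{Step 1: the set $\{1\}\subset\FF_p$ is good.}
Let $\sum_i\gamma_iv_{\bc_i}=0$, with $\gamma_i\in k^\times$, be the
relation on the circuit. The map $\pi_i\mapsto\gamma_iv_{\bc_i}$
identifies $k\otimes P$ with $V=\sum_ikv_{\bc_i}$. If $A\subset K$ is a
finite-dimensional $k$-subspace and $t$ is a large power of $|k|$, then
\[
A\otimes P\cong A\otimes_kV\longrightarrow K,\qquad
a\otimes x\mapsto ax^t\quad(x\in V),
\]
is $k$-linear, and it is injective by Lemma~\ref{frobenius}. The same
holds in $K'$.

Given a finite $F\subset\zd$, start with $A=\sum_{\n\in F}kv_\n$ and
apply this $r$ times, each time to the image of the previous map. Choose
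exponents $t_1,\dots,t_r$ that work in both fields. We obtain a
$k$-linear injection $A\otimes P^{\otimes r}\to K$ that sends
$v_\n\otimes\pi_{i_1}\otimes\dots\otimes\pi_{i_r}$ to a non-zero scalar
multiple of $v_\m$, where
\[
\m=\n+t_1\bc_{i_1}+\dots+t_r\bc_{i_r}.
\]
The corresponding injection into $K'$ gives a non-zero multiple of
$w_\m$, with the same $\m$. So $\Pi^{\otimes r}$ is balanced
by~\eqref{ranks}.

\emph{Step 2: if $\Omega$ is good and $\phi$ is a linear map whose
kernel is spanned by a subset $\Omega_0\subset\Omega$, then
$\phi(\Omega)$ is good.}
The hypothesis on the kernel persists after tensoring with
$\Pi^{\otimes r}$, so it is enough to prove the statement for balanced
sets. Let $I\subset F\times\Omega$ with $F$ finite, and let $\phi(I)$ be
its image in $F\times\phi(\Omega)$. The vectors indexed by
$F\times\Omega_0$ span $\bigl(\sum_{\n\in F}kv_\n\bigr)\otimes\ker\phi$.
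Hence
\[
\rho(\phi(I))=\rho\bigl(I\cup(F\times\Omega_0)\bigr)
-\rho(F\times\Omega_0),
\]
and the same formula holds for $\rho'$.

\emph{Step 3: if $\Omega$ is good, with span $W$, then so is}
\[
\widetilde\Omega=\{(z,0),(0,z),(z,z)\mid z\in\Omega\}\subset W\oplus W.
\]
The set $\Omega\otimes\Pi$ is good by definition. By Step 2 we may
factor out the subspaces $W\otimes\pi_i$ with $i\ge4$. In the quotient
$\pi_1,\pi_2$ are independent and $-\pi_3=\pi_1+\pi_2$, so the image is
$\widetilde\Omega$ up to signs.

\emph{Step 4: elimination.} Let $\Omega\subset\FF_p^h$ be good and
contain the standard basis $e_1,\dots,e_h$. Let $a,b\in\Omega$ with
$a_i\ne0$. We claim that $\Omega\cup\{b-(b_i/a_i)a\}$ is good. Define
\[
\phi:\FF_p^h\oplus\FF_p^h\to\FF_p^h,\qquad
\phi(z,z')=z-(z'_i/a_i)a .
\]
Its kernel has dimension $h$, and is spanned by $(a,a)$ and the vectors
$(0,e_j)$ with $j\ne i$. These lie in $\widetilde\Omega$, so
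$\phi(\widetilde\Omega)$ is good by Steps 2 and 3. It contains
$\phi(z,0)=z$ for each $z\in\Omega$, and also
$\phi(b,b)=b-(b_i/a_i)a$.

\emph{Step 5: conclusion.} Apply Step 3 repeatedly to $\{1\}$. For any
power $h\geq4$ of $2$, this gives a good subset of $\FF_p^h$ containing
the standard basis and $(1,\dots,1)$. We enlarge it by repeated use of
Step 4. Taking $a=e_i$ replaces the $i$th coordinate of $b$ by zero, so
we can adjoin every vector with entries in $\{0,1\}$.

Put $y=e_{h-1}$ and $y'=e_h$, and let $W$ be the span of
$e_1,\dots,e_{h-2}$. Suppose that $z+y$ has been adjoined for some
$z\in W$, and let $i\le h-2$. Eliminating first $y$ and then $y'$, we
can adjoin
\[
z-y'=(z+y)-(y+y')\quad\text{and}\quad
z+e_i+y=(z-y')+(e_i+y+y').
\]
Starting from $z=0$, we reach $z+y$ for every $z\in W$, and then $z$
itself. So $W$ is good, and its dimension can be as large as we please.
\end{proof}

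Let $\mathcal A$ be the finite group of automorphisms of the additive
group of $k$. Let $\Theta$ be the set of
$\theta=(\theta_\n)\in\mathcal A^{\zd}$ such that
\begin{equation}\label{theta}
\sum_\n c_\n v_\n=0\iff\sum_\n\theta_\n(c_\n)w_\n=0
\end{equation}
for every finitely supported family $(c_\n)$ in $k$. Since
$v_{\n+\m}=v_\n v_\m$ and $w_{\n+\m}=w_\n w_\m$, the set $\Theta$ is
shift-invariant.

\begin{lemma}\label{counting}
The set $\Theta$ is not empty.
\end{lemma}

\begin{proof}
By compactness it is enough to satisfy~\eqref{theta} for families
supported in a given finite set $F$. Let $U,U'\subset k^F$ be the spaces
of linear relations among the $v_\n$ and among the $w_\n$ respectively.
By~\eqref{ranks}, $|U|=|U'|$.

Let $G$ be a finite $\FF_p$-space with subspaces $G_\n$, $\n\in F$. Let
$Z$ be the dual of $G$, and $Z_\n$ the annihilator of $G_\n$. Under the
identification $k\otimes Z=\Hom_{\FF_p}(G,k)$, the kernel of
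\[
\bigoplus_{\n\in F}k\otimes Z_\n\longrightarrow K\otimes Z,\qquad
(\psi_\n)\mapsto\sum_\n v_\n\psi_\n,
\]
is the set of additive maps $\psi=(\psi_\n):G\to U$ with
$\ker\psi_\n\supset G_\n$ for all $\n$. The image is the $k$-span of the
vectors $v_\n\otimes z$ with $z\in Z_\n$. By Lemma~\ref{tensor}, the
number of such maps is unchanged when $U$ is replaced by $U'$. This
holds for every family $(G_\n)$. By M\"obius inversion in the finite
poset of such families, the number of maps with $\ker\psi_\n=G_\n$ for
all $\n$ is also the same for $U$ and $U'$.

Take $G=U$ and $G_\n=\{c\in U\mid c_\n=0\}$. The identity map of $U$ has
exactly these kernels. So there is an additive map $\psi:U\to U'$ such
that $\psi_\n(c)=0$ if and only if $c_\n=0$. The coordinate map
$c\mapsto c_\n$ on $U$ is either zero or onto $k$. In both cases
$\psi_\n(c)=\theta_\n(c_\n)$ for some $\theta_\n\in\mathcal A$. The
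bijection $(c_\n)\mapsto(\theta_\n(c_\n))$ of $k^F$ sends $U$ into $U'$,
and hence onto $U'$.
\end{proof}

\begin{lemma}\label{periodic}
The primes $\fp$ and $\fq$ are commensurable.
\end{lemma}

\begin{proof}
Let $C$ be any circuit, with relations $\sum_Cc_\n v_\n=0$ and
$\sum_Cc'_\n w_\n=0$. These are unique up to scalars, and all their
coefficients are non-zero. For $\theta\in\Theta$ and $a\in k$, the
family $(\theta_\n(ac_\n))_{\n\in C}$ must be proportional to $(c'_\n)$.
Thus the value of $\theta$ at one point of $C$ determines its values on
all of $C$.

Let $\Delta_0$ be the group generated by the differences of points lying
in a common circuit, and let $\Delta=\QQ\Delta_0\cap\zd$. Translates of
circuits are circuits, so two elements of $\Theta$ that agree at $\n$
agree on $\n+\Delta_0$. Since $\Delta/\Delta_0$ is finite, the elements
of $\Theta$ have only finitely many restrictions to $\Delta$. Shifts by
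$\Delta$ permute these restrictions. By Lemma~\ref{counting} there are
therefore $\theta\in\Theta$ and $m\ge1$ with $\theta_\n=\theta_\bo$ for
all $\n\in m\Delta$.

If $f=\sum f_\n\bu^\n\in R_{m\Delta}$, then
$\theta_\n(f_\n)=f_\n\theta_\bo(1)$ because the $f_\n$ are integers. As
$\theta_\bo(1)\neq0$, it follows from~\eqref{theta} that $f\in\fp$ if
and only if $f\in\fq$.

A general $f\in R_{m\zd}$ has the form $\sum_j\bu^{\n_j}f_j$, with
$f_j\in R_{m\Delta}$ and the $\n_j$ distinct modulo $\Delta$, because
$m\zd\cap\Delta=m\Delta$. Every linear relation is a sum of relations
supported on circuits, and each circuit lies in one coset of $\Delta$.
So $f\in\fp$ if and only if every $f_j\in\fp$, and likewise for $\fq$.
Hence $\fp\cap R_{m\zd}=\fq\cap R_{m\zd}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recover}]
By Lemma~\ref{basic}, the dependent shapes of a prime of Bernoulli type
are those that are not separated, so they depend only on $\Gamma$. If
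$\fp\cap R_{m\zd}=\fq\cap R_{m\zd}$, then $K(\fp)$ and $K(\fq)$ are
finite extensions of a common subfield, generated by the $m$th powers of
the monomials. Embed both in one algebraic closure of that subfield. The
two images of each $\bu^\n$ differ by a root of unity, so
$\D(\fp)=\D(\fq)$.

Conversely, suppose that $\D(\fp)=\D(\fq)$. By Lemma~\ref{basic},
$\Gamma(\fp)=\Gamma(\fq)$, and either both primes are of Bernoulli type
or neither is. In the first case they are linked. In the second there is
a separated circuit $C$, and it has at least three points.

Let $\ell$ be the characteristic of $\fq$. Then
$\ell^jC\in\D(\fq)=\D(\fp)$ for all $j$. If $\fp$ had a different
characteristic, we could apply Lemma~\ref{nonvanishing} to each of the
finitely many non-zero families $(a_\n)_{\n\in C}$ of constants in
$K(\fp)$, and find $j$ with $\ell^jC\notin\D(\fp)$. So the
characteristics agree, and Lemma~\ref{periodic} applies.
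\end{proof}

\section{Applications to disjointness}\label{apps}

\begin{theorem}\label{main}
Let $\X_{M_1},\dots,\X_{M_n}$ be algebraic $\zd$-actions, at most one of
which is on an infinite-dimensional group. The following are equivalent.
\begin{enumerate}
\item The actions are mutually disjoint.
\item The actions are pairwise disjoint.
\item For $i\ne j$, no associated prime of $M_i$ is linked to an
associated prime of $M_j$.
\end{enumerate}
If the actions are ergodic, these are also equivalent to:
\begin{enumerate}
\item[(4)] No two of the actions have a non-trivial common factor after
restriction to a subgroup of finite index.
\end{enumerate}
\end{theorem}

The proof splits the modules into pieces that can be removed from a
joining one at a time. Give each prime $\fp$ a \emph{label} as follows.
A prime of Bernoulli type has label $\mathrm B$. Any other prime has
label
\begin{itemize}
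\item $\mathrm T$, if $K(\fp)$ is a transcendental extension of $\QQ$;
\item $\mathrm S$, if $K(\fp)$ is a number field;
\item the family $\D(\fp)$, if $\fp$ has positive characteristic.
\end{itemize}
The \emph{class} of $\fp$ is the pair consisting of $\Gamma(\fp)$ and
the label. A \emph{block} is a non-zero Noetherian module whose
associated primes all have the same class.

\begin{lemma}\label{blocks}
The actions defined by finitely many blocks of distinct classes are
mutually disjoint.
\end{lemma}

\begin{proof}
It is enough to find one block $L$ such that $\X_L$ dominates $\X_{L'}$
for each of the other blocks $L'$. By Lemma~\ref{dominate}, every
joining is then the product of Haar measure on $X_L$ with a joining of
the others, and induction finishes the proof.

Let $\Gamma$ be minimal under inclusion among the groups of the blocks,
and write $\zd=\Gamma\oplus\Lambda$. Among the blocks with group
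$\Gamma$, let $L$ be the one with the first label that occurs in the
list $\mathrm B,\mathrm T,\mathrm S$. If none of these occurs, let $L$
be one whose label is minimal under inclusion. Let $L'$ be another
block, with group $\Gamma'$. Below, $\fp$ ranges over $\Ass L$ and $\fq$
over $\Ass L'$.

In the first three cases we find a subgroup $\Lambda'\ne0$ such that
every $\fp\cap R_{\Lambda'}$ is positive and no $\fq\cap R_{\Lambda'}$
is. Domination then follows from (A2), (D1) and
Lemma~\ref{dominate}(3).

\emph{Case 1: $\Gamma'\ne\Gamma$.} By minimality there is
$\n\in\Gamma'\setminus\Gamma$. Take $\Lambda'=\ZZ\n$. Each $\fq$
contains some $\bu^{j\n}-1$ with $j\neq0$, and no $\fp$ does. Maximal
ideals of $R_{\Lambda'}$ have finite residue fields, so
$\fp\cap R_{\Lambda'}$ is not maximal. It is therefore principal
by~\eqref{principal}.

\emph{Case 2: $\Gamma'=\Gamma$ and $L$ has label $\mathrm B$.} No $\fq$
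is of Bernoulli type, so $\Lambda\ne0$. By Lemma~\ref{basic}(1) we can
take $\Lambda'=\Lambda$.

\emph{Case 3: $\Gamma'=\Gamma$, $L$ has label $\mathrm T$, and $L'$ has
label $\mathrm S$.} Here $\rk\Lambda\ge2$, since $\dim R_d/\fq=1$ and
$\fq$ is not of Bernoulli type. For each $\fp$, the $\n\in\Lambda$ for
which $\bar\bu^\n\in K(\fp)$ is algebraic form a subgroup of infinite
index. Choose $\n\in\Lambda$ outside these finitely many subgroups, and
let $\Lambda'\subset\Lambda$ be a subgroup of rank two containing $\n$.
The quotient of $R_{\Lambda'}$ by $\fp\cap R_{\Lambda'}$ has dimension
at least two, and its quotient by $\fq\cap R_{\Lambda'}$ has dimension
one. Now use~\eqref{principal} and $\Lambda'\cap\Gamma=0$.

\emph{Case 4: $\Gamma'=\Gamma$, the label of $L'$ is a family $\D'$, and
the label of $L$ is not $\mathrm B$.} If $L$ has label $\mathrm T$ or
$\mathrm S$, choose a separated $F\in\D'$ by Lemma~\ref{basic}(2). If
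$L$ has label $\D$, then by minimality we can choose
$F\in\D'\setminus\D$, and this $F$ is also separated. By
Lemma~\ref{mixing}, $F$ is mixing for $\X_L$ along powers of any prime.
Theorem~\ref{reduction} shows that $\X_L$ dominates $\X_{L'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (1) implies (2).

Assume (3). A measure is determined by its Fourier coefficients, so to
prove (1) we may replace each $M_i$ by a finitely generated submodule.
Grouping the summands in (A1) by class, embed $M_i$ in
$\bigoplus_\kappa L_{i,\kappa}$, where $L_{i,\kappa}$ is a block of
class $\kappa$ and $\Ass L_{i,\kappa}\subset\Ass M_i$. A joining of the
$\X_{M_i}$ lifts to a joining $\mu$ of all the $\X_{L_{i,\kappa}}$. It
is enough to show that $\mu$ is Haar measure.

Two primes in a class with label $\mathrm B$ are linked by definition.
Two primes in a class with label $\D$ are linked by
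Theorem~\ref{recover}. By (3), each such class occurs for only one $i$.
The same is true of a class with label $\mathrm T$, since a prime in it
can be associated to $M_i$ only if $X_{M_i}$ is infinite-dimensional.

Let $\kappa$ be a class with group $\Gamma$ and label $\mathrm S$. Each
$L_{i,\kappa}$ is torsion-free of finite rank as an abelian group, so
its dual is a solenoid. Every non-zero submodule contains a copy of
$R_d/\fp$ for some $\fp$ in the class. A complement of $\Gamma$ has rank
at least two and acts faithfully on this copy. So there are no
non-trivial virtually cyclic algebraic factors. If the actions
$\X_{L_{i,\kappa}}$, with $i$ varying, were not mutually disjoint, then
by (D2) two of the modules would have isomorphic non-zero
$R_{m\zd}$-submodules for some $m$. They would share an associated prime
over $R_{m\zd}$, and by (A2) this contradicts (3).

It follows that, for every class $\kappa$, the measure $\mu$ projects to
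Haar measure on the dual of the block $\bigoplus_iL_{i,\kappa}$. These
blocks have distinct classes, so $\mu$ is Haar measure by
Lemma~\ref{blocks}. This proves (1).

For the other implications we use the following observation. Suppose
that two systems have factor maps $\phi,\psi$ onto a common non-atomic
system for a subgroup of finite index. Their relatively independent
joining for that subgroup is carried by the set
$\{(x,y)\mid\phi(x)=\psi(y)\}$, which is null for the product measure.
The average of its finitely many translates is a $\zd$-joining singular
to the product measure. So the two systems are not disjoint.

Suppose that (3) fails, with $\fp\in\Ass M_i$ linked to
$\fq\in\Ass M_j$. The actions $\X_{R_d/\fp}$ and $\X_{R_d/\fq}$ are
factors of $\X_{M_i}$ and $\X_{M_j}$. Put
$\Gamma=\Gamma(\fp)=\Gamma(\fq)$ and write $\zd=\Gamma\oplus\Lambda$.

If $\Lambda=0$, both modules contain a non-zero element with finite
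orbit, so neither action is ergodic. Choose non-zero invariant functions
$f,g$ of mean zero with values in $[-1,1]$. Then $1+f(x)g(y)$ is the
density of a non-trivial joining.

If $\Lambda\ne0$ and $\fp\cap R_{m\zd}=\fq\cap R_{m\zd}=P$, then
$R_{m\zd}/P$ is an infinite $R_{m\zd}$-submodule of both modules. Its
dual is a common non-atomic factor for $m\zd$.

If $\Lambda\ne0$ and both primes are of Bernoulli type, then both prime
actions restrict to non-trivial Bernoulli actions of $\Lambda$, by
Lemma~\ref{basic}(1) and (D1). By Sinai's factor theorem
(see~\cite{OW}), a Bernoulli shift of small positive entropy is a factor
of both. For a suitable $m$ the group $m\Gamma$ acts trivially on both,
so this is a common non-atomic factor for $m\Gamma\oplus\Lambda$.

In every case (2) fails, so (1), (2) and (3) are equivalent. If the
actions are ergodic, the case $\Lambda=0$ cannot occur, and we have also
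shown that (4) implies (3). Finally, in an ergodic algebraic action
every non-trivial character has infinite orbit. So every subgroup of
finite index acts ergodically, and the non-trivial factors of these
restrictions have no atoms. The observation above now shows that (2)
implies (4).
\end{proof}

For a prime $\fp$ of characteristic $p>0$, let
$V(\fp)\subset(\Fbar^\times)^d$ be its set of zeros.

\begin{corollary}\label{primecase}
Let $\X_{R_d/\fp_1},\dots,\X_{R_d/\fp_n}$ be mixing zero-entropy prime
actions on zero-dimensional groups. They fail to be mutually disjoint if
and only if, for some $i\ne j$, the primes $\fp_i$ and $\fp_j$ have the
same characteristic and an irreducible component of $V(\fp_i)$ is a
multiplicative translate of one of $V(\fp_j)$.
\end{corollary}

\begin{proof}
Mixing gives $\Gamma(\fp_i)=0$. By (D1) and Lemma~\ref{basic}(1), no
$\fp_i$ is of Bernoulli type, so linked means commensurable.

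If $\fp_i\cap R_{m\zd}=\fp_j\cap R_{m\zd}$, then the two varieties have
the same image under the finite map $x\mapsto x^m$. So they have the
same dimension, and $V(\fp_i)$ is covered by the translates
$\omega V(\fp_j)$ with $\omega^m=1$. Each component of $V(\fp_i)$ is
then a component of one of these translates.

Conversely, every $\omega\in(\Fbar^\times)^d$ has some finite order $m$,
and translation by $\omega$ fixes the polynomials in $R_{m\zd}$. An
element of $R_d$ lies in $\fp_i$ if and only if it vanishes on any one
component of $V(\fp_i)$, because the components are Galois conjugate. So
the geometric condition implies commensurability.
\end{proof}

\begin{example}\label{squares}
For a prime $p$ and $c\in\{2,\dots,p-1\}$, let
\[
\fp_{p,c}=(p,\ 1+u_1+u_2+cu_1u_2)\subset R_2 .
\]
The curve $V(\fp_{p,c})$ is irreducible, and on it
$u_2=-(1+u_1)/(1+cu_1)$. No non-trivial monomial is constant on the
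curve, so the action is mixing, and it has zero entropy by (D1). All
these polynomials have the same support, so the actions have the same
non-expansive directions. Comparing coefficients shows that for fixed
$p$ no two of the curves are translates. Hence any finitely many of the
actions are mutually disjoint. In the same way, the versions
$(p,1+u_1+u_2)$ of Ledrappier's example for distinct $p$ are mutually
disjoint. On the other hand, $(3,1+u_1+u_2)$ and $(3,1+u_1-u_2)$ define
actions that are not disjoint.
\end{example}

Theorem~\ref{main} also gives an algebraic invariant of measurable
isomorphism, even for actions such as those of~\cite{B} whose
isomorphisms need not be affine.

\begin{corollary}
Let $X_M$ and $X_N$ be finite-dimensional. If $\X_N$ is a measurable
factor of $\X_M$, then every associated prime of $N$ is linked to an
associated prime of $M$.
\end{corollary}

\begin{proof}
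For $\fq\in\Ass N$, the action $\X_{R_d/\fq}$ is a non-trivial factor of
$\X_M$, so it is not disjoint from $\X_M$.
\end{proof}

We end by deducing the two main theorems of~\cite{EW}. The actions there
are prime, or infinite and irreducible. In either case the module is
Noetherian with a single associated prime $\fp$, of some characteristic
$p>0$. By~\cite{ELMW}, Sect.~4, the half-space
$\mathsf H=\{\n\mid\mathbf v\cdot\n<0\}$ is expansive if and only if
$\fp$ contains a polynomial $1-g$ with $g$ supported in $\mathsf H$.
Allowing coefficients in $\Fbar$ in this relation makes no difference,
as one sees by multiplying its Galois conjugates. So $\mathsf H$ is
expansive if and only if some circuit consists of $\bo$ and points of
$\mathsf H$. By Theorem~\ref{recover}, linked primes therefore give the
same non-expansive set. The hypotheses in~\cite{EW} make the
non-expansive sets pairwise distinct, so condition (3) of
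Theorem~\ref{main} holds.

\end{document}
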